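\documentclass{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\tor}{\mathbf T^2}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1}\par\smallskip\noindent}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{On 2d Navier-Stokes equations with partial damping\\ and deterministic forcing}
\author{Claude}
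\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the forced 2d Navier-Stokes equations on the square torus with no viscosity on finitely many Fourier modes. Elgindi, Hu and \v Sver\'ak predicted that solutions stay bounded if one high frequency is undamped and the force acts at low frequencies, and that they are generically unbounded if a lowest frequency is undamped. For steady forces we prove the first prediction and disprove the second. We also find exceptional forces for which the energy grows like $t^{2/3}$, and prove boundedness for a class of forces with arbitrary dependence on time.
\end{abstract}

\section{Introduction}\label{intro}

This paper is about the transfer of energy between Fourier modes in the system
\begin{equation}\label{ns}
\begin{array}{rcl}
u_t+u\cdot\nabla u+\nabla p-\nu Yu&=&f\,,\\
\dv u&=&0
\end{array}
\end{equation}
on $\tor=\R^2/2\pi\ZZ^2$. Here $\nu>0$, the fields $u$ and $f$ have zero mean, and
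\begin{equation}
\widehat{Yu}(m)=\begin{cases}-|m|^2\,\hat u(m)& m\notin K\,,\\ \quad 0& m\in K\,,\end{cases}
\end{equation}
for a finite set $K=-K$ of non-zero frequencies.

When $K$ is empty, the energy inequality drives all solutions into a fixed ball. The theory of attractors starts from this fact, see~\cite{CF}. When $K$ is not empty, the inequality allows the energy to grow linearly even if $f$ does not act on $K$. Whether it does grow depends on the direction in which the non-linearity moves energy. Elgindi, Hu and \v Sver\'ak~\cite{EHS} introduced~\eqref{ns} in connection with Kraichnan's theory of 2d turbulence~\cite{Kr}. They analyzed the case $f=0$, and made two predictions about the forced problem with $K=\{k,-k\}$:
\begin{itemize}
\item[(A)] If $k$ is well above the frequencies of $f$, the solutions are bounded for all time.
\item[(B)] If $|k|=1$, the inverse cascade makes the solutions generically unbounded, even for a force acting at distant frequencies.
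\end{itemize}
They also asked when the theory of attractors extends to~\eqref{ns}.

The work on forced problems of this type which we know of concerns finite-dimensional random systems. Bedrossian and Liss~\cite{BL} constructed stationary measures for Galerkin truncations with two undamped pairs and non-degenerate noise. Generic non-linearities are treated in~\cite{BBCL}, and random splittings in~\cite{HM}. In~\cite{BL} the large undamped equilibria are unstable, and the noise pushes the solution off their stable manifolds. This mechanism cannot bound every solution of a deterministic equation, since a solution may follow a stable manifold forever. For deterministic forces, Marchioro's argument~\cite{Ma} gives boundedness if $f$ is supported on $|m|=1$ and $K$ avoids this circle. It relies on a combination of energy and enstrophy which does not see the force, and such a combination exists only for forces supported on one circle, see~\cite{CFM}.

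We say that $K$ is {\it in general position} if any $k,l\in K$ with $l\ne\pm k$ have different lengths and are not parallel. Every set $\{k,-k\}$ qualifies, and so do the sets just mentioned from~\cite{BL}. There is no restriction on the number of points. Our results hold for every $\nu>0$ and for forces of any size. They fall into three groups.

\smallskip\noindent
(i) {\it Steady forces with a global attractor}\\
For $K$ in general position, Theorem~\ref{thm1} gives an explicit condition on $f$ under which~\eqref{ns} has a compact global attractor. As a consequence, all solutions are bounded if the frequencies of $f$ are shorter than $\frac12\min_{k\in K}|k|$, which proves~(A) for steady forces (Corollary~\ref{cor1}). The condition also holds for a {\it generic} force supported on all frequencies beyond any given large radius, wherever $K$ is located. Thus (B) is false for steady forces (Corollary~\ref{cor2}).

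\smallskip\noindent
(ii) {\it Steady forces with unbounded solutions}\\
For $K=\{k,-k\}$ and forces satisfying an opposite condition, Theorem~\ref{thm2} gives solutions whose energy condenses in the undamped mode and grows like $t^{2/3}$. For example, let $k=(0,1)$ and let $n\ne0$ be an integer. If $\curl f=\cos(x_1+nx_2)$, there is a global attractor. If $\curl f=\cos(2x_1+nx_2)$, the energy tends to infinity for an open set of initial data.

\smallskip\noindent
(iii) {\it Time-dependent forces at low frequencies}\\
For $K=\{k,-k\}$, Theorem~\ref{thm3} proves~(A) for every bounded measurable force whose frequencies are shorter than $|k|/2$ and not parallel to $k$. The last restriction is vacuous when the coordinates of $k$ are coprime.

\smallskip
The proofs rest on the following picture. By the rigidity theorem of~\cite{EHS}, a large solution which dissipates little is close to a single undamped wave, of some amplitude $A$. The wave sweeps the fluid rapidly across the force, so the work done by the force is only of order $1/A$. We compute this work to leading order; it can have either sign. (Gallet and Young~\cite{GY} made a formal quasi-linear calculation of this kind for a vortex condensate.) There is also a second effect. The wave can carry the influence of the force, from any distance in Fourier space, to the damped modes with the same wavelength. These modes then draw energy from the wave at a much larger rate. The square torus always has such modes, and this is why (B) fails.

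To turn this into estimates valid for all solutions we add two corrections to the energy. One is linear, in the spirit of the background method~\cite{DC}. The other is quadratic and expresses the enhanced dissipation near a sinusoidal shear flow, for which see~\cite{BW,LX,IMM}. The role of modes of equal wavelength in the unforced problem is discussed in~\cite{LX,CEW}. The two linear results behind the corrections are stated in Section~\ref{prelim} and proved in Section~\ref{linear}.

\section{Preliminaries}\label{prelim}

All functions have zero mean. We write $\phi=\sum\hat\phi(m)e^{im\cdot x}$ and $\Lambda=-\Delta$, and set
\[
(\phi,\psi)=\sum\hat\phi(m)\overline{\hat\psi(m)}\,,\qquad \|\phi\|_\alpha^2=(\Lambda^\alpha\phi,\phi)\,,\qquad \|\phi\|=\|\phi\|_0\,,\qquad [\phi]=\sum|\hat\phi(m)|\,.
\]
For a set $S$ of frequencies, $\phi_S$ is the part of $\phi$ with frequencies in $S$. The set of damped frequencies is denoted by $D$. Let $u_\phi=\nabla^\perp\Delta^{-1}\phi$, where $\nabla^\perp=(-\partial_2,\partial_1)$, and $B(\phi,\psi)=u_\phi\cdot\nabla\psi$. With $\om=\curl u$ and $g=\curl f$, the system~\eqref{ns} becomes
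\begin{equation}\label{vort}
\om_t+B(\om,\om)=\nu Y\om+g\,.
\end{equation}
Throughout, $g$ is smooth in $x$ and
\begin{equation}\label{circles}
\hat g(m)=0\quad\hbox{whenever $|m|=|k|$ for some $k\in K$.}
\end{equation}
Except in Section~\ref{time}, $g$ does not depend on time.

The operator $Y-\Delta$ has finite rank, so the classical theory on finite time intervals applies, see~\cite{CF} and~\cite[Section 3]{EHS}. For $\om_0\in H^{-1}$ there is a unique global solution, smooth in $x$ for $t>0$. The solution map at a time $t>0$ is continuous from $H^{-1}$ to $L^2$ and takes bounded sets to bounded sets. For data in $L^2$ the solution depends continuously on the data in $C([0,T],L^2)$. The energy $E=\frac12\|\om\|_{-1}^2$ and the enstrophy $Z=\frac12\|\om\|^2$ satisfy
\begin{align}
E'&=(\Lambda^{-1}g,\om)-\nu\|\om_D\|^2\le C_0-\tfrac\nu2\|\om_D\|^2\,,\label{en}\\
Z'&=(g,\om)-\nu\|\om_D\|_1^2\le C_0-\tfrac\nu2\|\om_D\|_1^2\,.\label{ens}
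\end{align}
Positive constants $c,C$ may depend on $\nu,K,g$ and on auxiliary objects already fixed, but not on the solution.

Fix $k\in K$ and put $\lambda=|k|^2$, $k^\perp=(-k_2,k_1)$ and $k\times m=k^\perp\cdot m$. We divide the non-zero frequencies into three sets,
\[
\cP=\{m:\ k\times m=0\}\,,\qquad \cC=\{m:\ |m|=|k|,\ m\ne\pm k\}\,,\qquad \cR=\hbox{the rest}.
\]
General position means that $K\setminus\{\pm k\}\subset\cR$ for each $k\in K$. A {\it chain} is a set $m+\ZZ k$ with $k\times m\ne0$. It is {\it resonant} if it meets $\cC$. The chain $k^\perp+\ZZ k$ is always resonant. A chain contains at most one point of $\cC$. Indeed, two such points would differ by $k$, and then $(k\times m)^2=3\lambda^2/4$, which is impossible for integers.

Let $e_\theta=\sqrt2\cos(k\cdot x+\theta)$ and
\[
X_\theta=u_{e_\theta}\cdot\nabla=\frac{\sqrt2}{\lambda}\sin(k\cdot x+\theta)\,k^\perp\cdot\nabla\,,\qquad L=1-\lambda\Lambda^{-1}\,.
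\]
Then $B(e_\theta,\phi)+B(\phi,e_\theta)=X_\theta L\phi$, and
\begin{equation}\label{X}
\widehat{X_\theta\phi}(m)=a_m\bigl(e^{i\theta}\hat\phi(m-k)-e^{-i\theta}\hat\phi(m+k)\bigr)\,,\qquad a_m=\frac{k\times m}{\sqrt2\,\lambda}\,.
\end{equation}
The operator $X_\theta$ is skew-symmetric, preserves each chain and vanishes on the modes in $\cP$. The operator $L$ vanishes on the modes in $\cC$. With $\partial=\lambda^{-1}k\cdot\nabla$ we have $X_\theta=e^{\theta\partial}X_0e^{-\theta\partial}$.

The shear flow $s=(\nu\Lambda)^{-1}g_\cP$ is a steady solution for the force $g_\cP$. (In Sections~\ref{growth} and~\ref{time} we will have $s=0$.) Whenever $\hat\om(k)\ne0$ we write
\begin{equation}\label{dec}
\om=Ae_\theta+s+\rho\,,\qquad A>0\,,\qquad \hat\rho(\pm k)=0\,.
\end{equation}
Let $T\rho=B(s,\rho)+B(\rho,s)$, and let $\tilde B(\rho)$ be $B(\rho,\rho)$ with the modes $\pm k$ removed. Neither $X_\theta L\rho$ nor $T\rho$ has modes in $\cP$, and each Fourier coefficient of $B(\rho,\rho)=\curl\dv(u_\rho\otimes u_\rho)$ is $O(\|\rho\|_{-1}^2)$. Hence~\eqref{vort} gives
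\begin{gather}
|A'|+A|\theta'|\le C\|\rho\|_{-1}^2\,,\label{Ath}\\
\rho_t+AX_\theta L\rho+\nu\Lambda\rho=g_\cR+\nu\Lambda\rho_K-T\rho-\tilde B(\rho)\,.\label{rho}
\end{gather}
The symbol $o(1)$ will refer to the limit $A\to\infty$.

For $0<\ve\le1$ let
\[
G^\ve_\theta\phi=(X_\theta+\ve\Lambda)^{-1}(\phi-\phi_\cP)\,.
\]
This operator preserves chains and real functions, and its adjoint is $G^\ve_{\theta+\pi}$. For $[\phi]<\infty$ we also define a distribution $G_\theta\phi$, with no modes in $\cP$, by
\begin{equation}\label{G}
\widehat{G_\theta\phi}(m)=\frac1{2|a_m|}\sum_{j\in\ZZ}\sigma_{j,m}\,e^{ij\theta}\,\hat\phi(m-jk)\,,\qquad
\sigma_{j,m}=\begin{cases}(-1)^j& ja_m>0\,,\\ \ \ 1& ja_m\le0\,.\end{cases}
\end{equation}

\begin{proposition}\label{prop1}
If $[\phi]\le1$, then $\chi=G^\ve_\theta\phi$ satisfies
\begin{equation}\label{chi}
\begin{gathered}
\sup_m|\hat\chi(m)|+\|\chi\|_{-1}+\ve[\Lambda\chi]\le C\,,\\
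\|\chi\|\le C\ve^{-1/6},\qquad\|\chi\|_1\le C\ve^{-1/2},\qquad\|\nabla\chi\|_{L^\infty}\le C\ve^{-2/3},
\end{gathered}
\end{equation}
with $C$ depending only on $k$. As $\ve\to0$, each matrix entry of $G^\ve_\theta$ in the Fourier basis converges to that of $G_\theta$, uniformly in $\theta$.
\end{proposition}

\begin{proposition}\label{prop2}
Let $S\subset\cR$ be finite and $\eta>0$. There is a Hermitian operator $H$, involving only finitely many Fourier modes, all in $\cR$, such that $H_\theta=e^{\theta\partial}He^{-\theta\partial}$ satisfies
\begin{equation}\label{H}
\|\phi_S\|^2\le\eta\|\phi_\cR\|^2+2\re\,(H_\theta\phi,X_\theta L\phi)
\end{equation}
for all $\phi\in L^2$ and all $\theta$.
\end{proposition}

These two statements give the corrections to the energy.

\begin{lemma}\label{lem}
Consider a solution at times when $A\ge\max(1,\nu)$ and $\|\rho\|_{-1}\le A$.

\smallskip\noindent
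{\rm (a)} Let $g$ be steady, and let $\phi=\phi(\theta,x)$ be real, smooth and $2\pi$-periodic in $\theta$, with $\phi_\cP=0$. Set $\chi=G^{\nu/A}_{\theta+\pi}\phi(\theta)$ and $\ell=A^{-1}(\rho,\chi)$. Then $|\ell|\le CA^{-5/6}\|\rho\|$ and
\begin{equation}\label{ell}
\ell'=-(L\phi,\rho)+\frac{(G_\theta g,\phi)+o(1)}{A}+O(A^{-1/3})\|\rho\|^2\,.
\end{equation}

\noindent
{\rm (b)} Let $S,\eta,H$ be as in Proposition~\ref{prop2} and $b=(H_\theta\rho,\rho)$. Then $|b|\le C\|\rho_\cR\|_{-1}^2$, and both $b'/A$ and $(b/A)'$ are at most
\begin{equation}\label{b}
-\|\rho_S\|^2+\eta\|\rho_\cR\|^2+\frac CA\|\rho_\cR\|\bigl(\|g_\cR\|+\|\rho\|_{-1}+\|\rho\|_{-1}^2\bigr)\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_\theta G^\ve_\theta=\partial\, G^\ve_\theta-G^\ve_\theta\,\partial$ and $\ve\partial_\ve G^\ve_\theta=-G^\ve_\theta(\ve\Lambda)G^\ve_\theta$. Hence~\eqref{chi} and~\eqref{Ath} give
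\begin{equation}\label{chidot}
\|\chi_t\|\le CA^{1/2}\bigl(|\theta'|+|A'|/A\bigr)\le CA^{-1/2}\|\rho\|_{-1}^2\,.
\end{equation}
By definition $AX_\theta\chi=\nu\Lambda\chi-A\phi$. Since $L\Lambda=\Lambda-\lambda$, it follows that
\[
ALX_\theta\chi-\nu\Lambda\chi=-AL\phi-\nu\lambda\chi\,.
\]
Thus $\chi$, which was defined by a passive scalar equation, almost solves the adjoint of the linearized Navier-Stokes equation. From~\eqref{rho} we obtain
\begin{equation}\label{pair}
(\rho,\chi)'=-A(\rho,L\phi)+(g,\chi)-\nu\lambda(\rho,\chi)+(\nu\Lambda\rho_K-T\rho,\chi)-(B(\rho,\rho),\chi)+(\rho,\chi_t)\,.
\end{equation}
By dominated convergence, $(g,\chi)=(G^{\nu/A}_\theta g,\phi)=(G_\theta g,\phi)+o(1)$ uniformly in $\theta$. The field $u_s$ is parallel to $k^\perp$, and $k^\perp\cdot\nabla$ commutes with $G^\ve_\theta$, so $\|u_s\cdot\nabla\chi\|\le CA^{1/6}$. Therefore the third and fourth terms on the right of~\eqref{pair} are $O(A^{1/6})\|\rho\|$. The fifth equals $(\rho,u_\rho\cdot\nabla\chi)=O(A^{2/3})\|\rho\|^2$. The sixth is $O(A^{1/2})\|\rho\|^2$, and so is $(\rho,\chi)A'/A$. We divide by $A$ and use $A^{-5/6}\|\rho\|\le A^{-4/3}+A^{-1/3}\|\rho\|^2$ to get~\eqref{ell}.

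For (b), the term $AX_\theta L\rho$ in~\eqref{rho} contributes $-2A\re(H_\theta\rho,X_\theta L\rho)$ to $b'$, and we apply~\eqref{H}. The other terms of~\eqref{rho} enter through finitely many Fourier coefficients, each of size at most $C(\|g_\cR\|+\|\rho\|_{-1}+\|\rho\|_{-1}^2)$. Finally, $(|\theta'|+|A'|/A)\|\rho_\cR\|_{-1}^2\le C\|\rho_\cR\|\,\|\rho\|_{-1}^2$ by~\eqref{Ath}.
\end{proof}

\section{Steady forces with a global attractor}\label{attractor}

For $k\in K$ we define the real, smooth function
\begin{equation}\label{gamma}
\gamma_k(\theta)=\bigl(G_\theta g,(\Lambda-\lambda)^{-1}g_\cR\bigr)\,.
\end{equation}
If no chain contains two frequencies of $g$, then by~\eqref{G} it is the constant
\begin{equation}\label{gammasimple}
\gamma_k=\frac{|k|^2}{\sqrt2}\sum_{p\in\cR}\frac{|\hat g(p)|^2}{|k\times p|\,\bigl(|p|^2-|k|^2\bigr)}\,.
\end{equation}
Frequencies below $|k|$ contribute negative terms, and those above $|k|$ positive ones.

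\begin{theorem}\label{thm1}
Let $K$ be in general position and let $g$ be a smooth steady force satisfying~\eqref{circles}. Assume that for each $k\in K$ and each $\theta$
\begin{equation}\label{cond}
(G_\theta g)_\cC\ne0\qquad\hbox{or}\qquad\gamma_k(\theta)<0\,.
\end{equation}
Then there is a constant $C$ such that every solution satisfies
\begin{align}
E(t)&\le E(0)+C&&\hbox{for }t\ge0\,,\label{bound}\\
E(t)&\le C&&\hbox{for }t\ge C\,(1+E(0))^{3/2}\,,\label{absorb}
\end{align}
and~\eqref{ns} has a compact global attractor in $L^2$. The bound~\eqref{bound} remains true if for each $k\in K$ we have either~\eqref{cond} for all $\theta$, or $g=g_\cP$.
\end{theorem}

We will use the following result \cite[Theorem 5.1]{EHS}. {\sl Consider a real solution of the 2d Euler equation on $\tor$ with zero mean velocity, whose Fourier support stays in a fixed finite set during a time interval. Then the solution is steady, and its Fourier support lies on a line through the origin or on a circle centered at the origin.}

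\begin{proof}
We first build a Lyapunov function near each undamped wave of large amplitude. Then we show that a large solution either stays near such a wave or dissipates a great deal of energy.

\step1
Fix $k\in K$. We claim that there are $\delta\in(0,1)$, $A_0$ and a function $V$ such that, when $A\ge A_0$ and $\|\rho\|_{-1}\le\delta A$,
\begin{equation}\label{V}
V'\le-c/A\,,\qquad |V-E|\le C(1+\|\rho\|)\,.
\end{equation}
The quantity $\tilde E=\frac12\|\om-s\|_{-1}^2$ differs from $E$ by $O(1+\|\rho\|)$. Since $(\Lambda^{-1}\rho,B(\rho,s))=0$, it satisfies
\[
\tilde E'=(\Lambda^{-1}g_\cR,\rho)-\nu\|\rho_D\|^2+(u_s\cdot\nabla\Lambda^{-1}\rho,\rho)\,.
\]
The last term does not involve $\rho_\cP$, and it vanishes for $\rho=\rho_\cC$ because $\Lambda\rho_\cC=\lambda\rho_\cC$. As $\cC$ is finite, this term is bounded by $C\|\rho_\cR\|_{-1}\|\rho\|$. Let $S$ be the intersection of $\cR$ with a large ball. By general position $S$ contains $K\setminus\{\pm k\}$, so
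\begin{equation}\label{DS}
\|\rho\|^2\le\|\rho_D\|^2+\|\rho_S\|^2\,.
\end{equation}
If the ball is large enough we obtain, with some $C_1\ge\nu$,
\begin{equation}\label{tE}
\tilde E'\le(\Lambda^{-1}g_\cR,\rho)-\tfrac\nu2\|\rho\|^2+C_1\|\rho_S\|^2\,.
\end{equation}
Take $b$ from Lemma~\ref{lem} for this $S$ and $\eta=\nu/(16C_1)$. For small $\delta$ and large $A_0$, estimate~\eqref{b} gives
\begin{equation}\label{b2}
(b/A)'\le-\|\rho_S\|^2+2\eta\|\rho\|^2+C\|g_\cR\|^2A^{-2}\,,\qquad|b/A|\le C\|\rho\|\,.
\end{equation}
Take $\ell$ from Lemma~\ref{lem} with
\[
\phi(\theta)=(\Lambda-\lambda)^{-1}g_\cR-M\,(G_\theta g)_\cC\,.
\]
Then $L\phi=\Lambda^{-1}g_\cR$ for every $M$, whereas
\[
(G_\theta g,\phi)=\gamma_k(\theta)-M\|(G_\theta g)_\cC\|^2\,.
\]
By~\eqref{cond} and compactness of the circle we can fix $M$ so that this is at most $-2c<0$ for all $\theta$. Put $V=\tilde E+\ell+C_1b/A$. Adding~\eqref{tE}, \eqref{ell} and $C_1$ times~\eqref{b2}, we find
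\[
V'\le\frac{-2c+o(1)}A-\Bigl(\frac{3\nu}8-o(1)\Bigr)\|\rho\|^2\,,
\]
and~\eqref{V} follows after enlarging $A_0$. If $g=g_\cP$ we take $\ell=0$, and obtain~\eqref{V} with $c=0$.

\step2
Let $Q\ge1$. Call a time interval $I$ of unit length {\it quiet} if $\int_I\|\om_D\|^2\,dt\le Q$. We claim that there is $E_*=E_*(Q)\ge1$ with the following property. {\sl If $E\ge E_*$ on a run of consecutive quiet intervals, then there is one $k\in K$ for which $A\ge A_0$ and $\|\rho\|_{-1}\le\delta A$ on the whole run.}

The waves $|k|e_\theta$, with $k\in K$ and $\theta\in\R$, form finitely many disjoint circles in the unit sphere of $H^{-1}$. By continuity in time, it is enough to show that $\om/\|\om\|_{-1}$ is as close as we wish to their union when $E_*$ is large.

Consider solutions $\om_n$ and times $t_n$ in quiet intervals $I_n$, with $M_n=\|\om_n(t_n)\|_{-1}\to\infty$. Set $w_n(\tau)=M_n^{-1}\om_n(t_n+\tau/M_n)$. After passing to a subsequence, the times $t_n+\tau/M_n$ belong to $I_n$ for all $\tau$ in $J=[0,1]$ or for all $\tau$ in $J=[-1,0]$. By~\eqref{en} the energy varies by at most $CQ$ on $I_n$, so $\|w_n\|_{-1}\to1$ uniformly on $J$. Also $\int_J\|(w_n)_D\|^2\,d\tau\le Q/M_n$. The equation
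\[
\partial_\tau w_n+B(w_n,w_n)=\nu M_n^{-1}Yw_n+M_n^{-2}g
\]
shows that the functions $(w_n)_K$ are uniformly Lipschitz in $\tau$. Along a subsequence they converge uniformly to some $w$, and then $w_n\to w$ in $L^2(J\times\tor)$. Thus $w$ solves the Euler equation, has Fourier support in $K$, and $\|w\|_{-1}\equiv1$. By the theorem quoted above and general position, $w=|k|e_\theta$ for some $k\in K$ and some $\theta$. Since $\|w_n(0)\|_{-1}=1$ and $(w_n)_K(0)\to w$, we have $w_n(0)\to w$ in $H^{-1}$. This proves the claim.

\step3
{\sl Each interval $I$ of such a run contains a time at which $\|\rho\|^2\le CQ$, with $C$ independent of $Q$.} Indeed, $2\eta\le\frac18$, so~\eqref{DS} and~\eqref{b2} give
\[
\tfrac78\|\rho\|^2\le\|\rho_D\|^2+C-(b/A)'\,.
\]
We multiply by $h^2$, where $h$ is a translate of a fixed smooth bump function and is supported in $I$, and integrate by parts. Using $\rho_D=\om_D-s$ and $|b/A|\le C\|\rho\|$ we get
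\[
\int h^2\|\rho\|^2\,dt\le CQ+C\int |h|\,\|\rho\|\,dt\,.
\]
Hence $\int h^2\|\rho\|^2\,dt\le CQ$.

\step4
Let $[t_1,t_2]$ be a run as in Step 2. We use Step 3 in its first and last intervals and integrate~\eqref{V} between the two resulting times. On the two end pieces we use $E'\le C_0$. Since $A\le C\sqrt E$, we obtain
\begin{equation}\label{run}
E(t_2)-E(t_1)\le C_2\sqrt Q-c\int_{t_1}^{t_2}E^{-1/2}\,dt\,,
\end{equation}
where $C_2$ and $c\le1$ do not depend on $Q$. On a unit interval which is not quiet, \eqref{en} shows that $E$ drops by at least $\nu Q/2-C_0$. We now fix $Q$ so that
\[
\nu Q/2-C_0\ge C_2\sqrt Q+1\,.
\]

Suppose that $E\ge E_*$ on $[t_0,t]$. Cut this interval into unit intervals and a shorter remainder. Every maximal run of quiet intervals, except possibly the first, is preceded by an interval which is not quiet, and the drop of the energy there exceeds the constant in~\eqref{run} by at least one. Summing, we get
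\[
E(t)+c\int_{t_0}^tE^{-1/2}\,dt'\le E(t_0)+C_3\,.
\]
It follows that $E(t)\le\max(E(0),E_*)+C_3$ for all $t$, also when $c=0$. When $c>0$, the energy must be at most $E_*$ at some time before $C(1+E(0))^{3/2}$, and from then on it stays below $E_*+C_3$. This proves~\eqref{bound} and~\eqref{absorb}. The solution maps are continuous and compact and have a bounded absorbing set, so the $\om$-limit set of this set is a compact global attractor.
\end{proof}

\begin{corollary}\label{cor1}
Let $K$ be in general position, and let $g$ be steady with all its frequencies in $|p|<\frac12\min_{k\in K}|k|$. Then every solution satisfies~\eqref{bound}. There is a compact global attractor if and only if no $k\in K$ is parallel to all frequencies of $g$.
\end{corollary}

\begin{proof}
Two frequencies of $g$ are at distance less than $|k|$, so they lie in different chains. By~\eqref{gammasimple}, $\gamma_k<0$ unless $g=g_\cP$. If $g=g_\cP$ for some $k$, the functions $s+Ae_\theta$ form an unbounded set of steady states.
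\end{proof}

\begin{corollary}\label{cor2}
Let $K$ be in general position. Let $F=-F$ be a finite or infinite set of non-zero frequencies which, for each $k\in K$, avoids the circle $|m|=|k|$ and meets the chain $k^\perp+\ZZ k$. Among the smooth steady forces with frequencies in $F$, those for which~\eqref{ns} has a compact global attractor contain an open and dense set. If $F$ is finite, this set has full measure.
\end{corollary}

\begin{proof}
Fix $k\in K$ and $p=k^\perp-jk\in F$. By~\eqref{G}, the coefficient of $G_\theta g$ at $k^\perp$ is a non-zero multiple of $e^{ij\theta}(\hat g(p)+h(\theta))$. Here $h$ is a smooth closed curve in the complex plane which involves neither $\hat g(p)$ nor $\hat g(-p)$. The coefficient is non-zero for all $\theta$ unless $-\hat g(p)$ lies on this curve, which is a null set. Non-vanishing for all $\theta$ is also an open condition on $g$. It remains to intersect over $k\in K$.
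\end{proof}

For $K=\{\pm(0,1)\}$ we may take $F=\{|m|\ge N\}$ or $F=\{N\le|m|\le N+1\}$, with any integer $N\ge2$. For a generic steady force with these frequencies, every solution is bounded, contrary to~(B).

\begin{remark}
The constants in Theorem~\ref{thm1} come partly from compactness arguments, and we have no estimate of their dependence on $\nu$. We also do not know whether the bound in Corollary~\ref{cor1} holds without general position. The Euler equilibria supported in $K$ then include cellular flows or shear flows with several harmonics, and Propositions~\ref{prop1} and~\ref{prop2} do not cover them.
\end{remark}

\section{Steady forces with unbounded solutions}\label{growth}

By~\eqref{G}, we have $(G_\theta g)_\cC=0$ for all $\theta$ exactly when $g$ has no frequencies in the resonant chains. For such forces the sign in~\eqref{cond} is essential.

\begin{theorem}\label{thm2}
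Let $K=\{k,-k\}$. Let $g$ be a smooth steady force with no frequencies in $\cP$ or in the resonant chains, and assume that $\gamma_k(\theta)>0$ for all $\theta$. Then there is a smooth solution such that, as $t\to\infty$,
\begin{equation}\label{asym}
\|\om(t)-A(t)e_{\theta(t)}\|\to0\,,\qquad A(t)^3\sim3|k|^2\int_0^t\gamma_k(\theta(t'))\,dt'\,.
\end{equation}
In particular, its energy is comparable to $t^{2/3}$ for large $t$. If $|k|=1$, then~\eqref{asym} holds for a non-empty open set of initial velocities in $L^2$.
\end{theorem}

\begin{proof}
We subtract the linear response to the force, and control the remainder by a quadratic form which decreases up to a small error.

\step1
Let $\rho^*=A^{-1}L^{-1}G^{\nu/A}_\theta g$. It is supported in non-resonant chains, where $L^{-1}$ is bounded. By~\eqref{chi} and the proof of~\eqref{chidot},
\begin{equation}\label{star}
\|\rho^*\|_{-1}\le CA^{-1},\quad\|\rho^*\|\le CA^{-5/6},\quad\|\rho^*\|_1\le CA^{-1/2},\quad\|\rho^*_t\|\le CA^{-3/2}\|\rho\|^2.
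\end{equation}
Moreover $AX_\theta L\rho^*+\nu\Lambda\rho^*=g+\nu\lambda\rho^*$. Hence $z=\rho-\rho^*$ satisfies
\begin{equation}\label{z}
z_t+AX_\theta Lz+\nu\Lambda z=R\,,\qquad R=-\tilde B(\rho)-\nu\lambda\rho^*-\rho^*_t\,.
\end{equation}
The modes in $\cC$ need special coordinates. For $m\in\cC$ let $\chi^m=G^{\nu/A}_{\theta+\pi}e^{im\cdot x}$ and $y_m=(\rho,\chi^m)=(z,\chi^m)$. Put $v=z-z_\cC$ and
\[
N=\|v\|^2+|y|^2\,,\qquad N_1=\|v\|_1^2+|y|^2\,.
\]
The chain through $m$ has no other point in $\cC$, and $\widehat{\chi^m}(m)\to1/(2|a_m|)$. So for large $A$ the pair $(v,y)$ can be used as coordinates for $z$, and by~\eqref{chi}
\[
\|z\|_1^2\le CN_1\,,\qquad\|z\|^2\le CA^{1/3}N\,.
\]

Until the end of Step 2 we assume that $A$ is large and
\begin{equation}\label{small}
N\le A^{-2/5}\,.
\end{equation}
Then $\|\rho\|\le CA^{-1/30}$, and $|A'|\le1$ by~\eqref{Ath}. From $\|B(\rho,\rho)\|_{-1}\le C\|u_\rho\|_{L^4}\|\rho\|_{L^4}\le C\|\rho\|\,\|\rho\|_1$ and~\eqref{star} we get
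\begin{equation}\label{R}
\|R\|_{-1}\le o(1)\sqrt{N_1}+CA^{-1}\,.
\end{equation}
The identity~\eqref{pair} holds for the complex function $\phi=e^{im\cdot x}$ as well. In this case $L\phi=0$, $(g,\chi^m)=0$ and $\rho_K=T\rho=0$. Since $\|B(\rho,\rho)\|\le C\|\rho\|_1^2\le C(N_1+A^{-1})$, we find
\[
|y'+\nu\lambda y|\le CA^{1/6}(N_1+A^{-1})\,.
\]
By~\eqref{small} we have $|y|\le A^{-1/5}$, and therefore
\begin{equation}\label{y}
(|y|^2)'\le-\nu\lambda|y|^2+o(1)N_1+CA^{-5/3}\,.
\end{equation}

\step2
Let $\tilde L$ be the multiplier equal to $1$ on $\cP$ and to $L$ elsewhere. It is negative exactly on the finite set $S=\{m\in\cR:|m|<|k|\}$, and $(\tilde Lz,X_\theta Lz)=0$. Hence~\eqref{z} and~\eqref{R} give
\[
(\tilde Lz,z)'\le-c\|v\|_1^2+C_1\|z_S\|^2+o(1)N_1+CA^{-2}\,.
\]
Take $H$ from Proposition~\ref{prop2} for this $S$ and $\eta=c/(2C_1)$. As in Lemma~\ref{lem}, equation~\eqref{z} yields
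\[
\bigl(A^{-1}(H_\theta z,z)\bigr)'\le-\|z_S\|^2+\eta\|v\|^2+o(1)N_1+CA^{-2}\,.
\]
Together with~\eqref{y}, these inequalities show that
\[
W=(\tilde Lz,z)+|y|^2+C_1A^{-1}(H_\theta z,z)
\]
satisfies
\begin{equation}\label{W}
W'\le-cN_1+CA^{-5/3}\,,\qquad cN-C\|z_S\|^2\le W\le CN\,.
\end{equation}
We will also need a crude bound on the growth of $N$. We have $(v,X_\theta Lz)=-\lambda(v,X_\theta\Lambda^{-1}v)=O(\|v\|^2)$, so~\eqref{z}, \eqref{R} and~\eqref{y} imply
\begin{equation}\label{speed}
N'\le CAN+CA^{-5/3}\,.
\end{equation}
Finally, take $\ell$ from Lemma~\ref{lem} with $\phi=(\Lambda-\lambda)^{-1}g$. By~\eqref{en}, \eqref{ell} and $\|\rho\|^2\le C(N_1+A^{-5/3})$,
\begin{equation}\label{El}
(E+\ell)'=\frac{\gamma_k(\theta)+o(1)}A+O(N_1)\,,\qquad E+\ell=\frac{A^2}{2\lambda}+O(1)\,.
\end{equation}

\step3
Suppose that initially $A=A_0$ is large, $N\le A^{-1}$ and $|W|\le A^{-3/2}$. We follow the solution as long as
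\begin{equation}\label{region}
A\ge A_0/2\,,\qquad N\le A^{-2/5}\,,\qquad|W|\le A^{-3/2}\,.
\end{equation}
We claim that {\sl it can leave this region only through $W=-A^{-3/2}$, and that it crosses this part of the boundary transversally.}

By~\eqref{W}, $\int_0^tN_1\le C+C\int_0^tA^{-5/3}$. Hence~\eqref{El} gives
\begin{equation}\label{Aint}
\frac{A(t)^2-A_0^2}{2\lambda}=O(1)+\int_0^t\frac{\gamma_k(\theta)+o(1)}A\,dt'\,.
\end{equation}
The integrand is at least $c/A$, so the first inequality in~\eqref{region} stays strict.

Suppose that $N=A^{-2/5}$ at a time $t_1$, and let $A_1=A(t_1)$. By~\eqref{speed} and $|A'|\le1$, we have $N\ge\frac14A_1^{-2/5}$ during a preceding time interval of length $c/A_1$. This interval cannot reach $t=0$, where $N$ is much smaller. By~\eqref{W}, $W$ drops on it by at least $cA_1^{-7/5}$. As $7/5<3/2$, this contradicts the last inequality in~\eqref{region}.

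If $|W|=A^{-3/2}$, then $N\ge cA^{-3/2}$. As $3/2<5/3$, we get $W'\le-cA^{-3/2}$, and hence $(A^{3/2}W)'<0$. This proves the claim.

For a solution which never leaves, \eqref{Aint} shows that $A\to\infty$, so $\|\rho\|\to0$. Denoting the integral in~\eqref{Aint} by $J(t)$, we have $A^2\sim2\lambda J$ and $(J^{3/2})'=\frac32(2\lambda)^{-1/2}(\gamma_k(\theta)+o(1))$. This gives~\eqref{asym}.

\step4
If $|k|=1$, then $S$ is empty and $W\ge0$, so no solution leaves. The conditions that $A$ is large, $N<A^{-1}$ and $W<A^{-3/2}$ define an open set of vorticities in $L^2$, which contains the states with $z=0$ and large $A$. Its preimage under the solution map at a small positive time is non-empty and open in $H^{-1}$.

If $S$ is not empty, we use Wa\.zewski's argument~\cite{Wa}. Consider the initial data with $A=A_0$, $\theta=0$, $y=0$ and $v=\zeta$, where $\zeta$ is a real function with frequencies in $S$. On this finite-dimensional space $W$ is a negative definite quadratic form, so $\{W\ge-A_0^{-3/2}\}$ is a solid ellipsoid. Step 3 applies to all its points. Suppose that all the corresponding solutions leave~\eqref{region}. By transversality, the exit time is a continuous function of $\zeta$ which vanishes on the boundary of the ellipsoid. At the exit time $W<0$, so $z_S\ne0$. Sending $\zeta$ to this value of $z_S$, we obtain a continuous map of the ellipsoid which fixes the boundary and omits the origin. This contradicts Brouwer's theorem.
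\end{proof}

\begin{remark}
Let $K=\{k,-k\}$ and $g=g_\cR$, and suppose that no two frequencies of $g$ differ by a multiple of $k$. Theorems~\ref{thm1} and~\ref{thm2} then give an alternative which does not depend on $\nu$. If a frequency of $g$ lies in a resonant chain, there is a global attractor. If none does, there is a global attractor when the number~\eqref{gammasimple} is negative, and an unbounded solution when it is positive. Only the case in which it vanishes is left undecided.
\end{remark}

\section{Time-dependent forces at low frequencies}\label{time}

If the force oscillates rapidly, we can no longer count on a loss of energy of order $1/A$ to absorb the errors. We therefore need a Lyapunov function whose derivative has no error term at all.

\begin{theorem}\label{thm3}
Let $K=\{k,-k\}$ and $F=\{p:\ |p|<|k|/2,\ k\times p\ne0\}$. Assume that $g\in L^\infty((0,\infty),L^2)$ and that $g(t)$ has its frequencies in $F$ for all $t$. Then every solution satisfies $\sup_{t\ge1}\|\om(t)\|<\infty$.
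\end{theorem}

\begin{proof}
We may assume that the initial datum is smooth. We have $s=0$, $\om_D=\rho$ and $2Z=A^2+\|\rho\|^2$. Put $v=\rho-\rho_\cC$.

\step1
Fix $Q>0$. Let $I$ be an interval of length $3$ on which $Z$ is large and $\int_I\|\rho\|_1^2\,dt\le Q$. We show that
\begin{equation}\label{t1}
\sup_I\|\rho\|^2\le C(1+QA)\,,\qquad\int_I\|\rho_F\|\,dt=o(1)\,.
\end{equation}
By~\eqref{ens} and~\eqref{Ath}, $Z$ varies by at most $C(1+Q)$ on $I$, and $A$ by at most $CQ$. At some time $\|\rho\|^2\le Q$. So $A$ is large on $I$ and the first bound holds. Next we use~\eqref{b} with $S=F$, multiply by a smooth function $0\le h\le1$ supported inside $I$, and integrate by parts. This gives $\int h\|\rho_F\|^2\,dt\le\eta Q+o(1)$. Since $\eta$ and $h$ are arbitrary and $\rho_F$ is bounded in $L^2(I)$, the second bound follows.

\step2
Assume in addition that $Q\le1$. We show that, if $Z$ is large enough in terms of $Q$,
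\begin{equation}\label{t2}
\|v\|^2\le CQ\quad\hbox{on the middle third of $I$,}
\end{equation}
with $C$ independent of $Q$. The quantity $(L\rho,\rho)=2Z-2\lambda E$ has derivative $2(Lg,\rho)-2\nu(L\Lambda\rho,\rho)$. By~\eqref{t1} its absolute value is at most $CQ$ on $I$. For the finitely many $m\in\cP$ with $|m|<|k|$, equation~\eqref{rho} gives $|\hat\rho(m)'|\le C(\|\rho\|+\|\rho\|^2)$, so $|\hat\rho(m)|^2\le CQ$ on $I$. Let $S=\{m\in\cR:|m|<|k|\}$ and $n=\|\rho_S\|^2$. Since $L\ge c>0$ for $|m|>|k|$, we conclude that $\|v\|^2\le C(n+Q)$ on $I$. Now~\eqref{b} with a small $\eta$, equation~\eqref{rho} and the first bound in~\eqref{t1} give
\[
b'\le-\tfrac12An+CAQ\,,\qquad|b|\le C(n+Q)\,,\qquad|n'|\le CA(n+Q)\,.
\]
Let $t_0$ be in the middle third of $I$ and $A_*=A(t_0)$. We multiply the first inequality by $h(t)=e^{-\beta A_*|t-t_0|}$ and integrate by parts over $I$. The boundary terms are $O(A_*e^{-\beta A_*})$. For a small fixed $\beta$ the term with $h'b$ can be absorbed, and we get $A_*\int_Ihn\,dt\le CQ$. By the third inequality, $n+Q$ changes by a bounded factor for $|t-t_0|\le1/A_*$. Hence $n(t_0)\le CQ$, which proves~\eqref{t2}.

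\step3
We construct $\delta>0$ and a function $V$ such that
\begin{equation}\label{t3}
V'\le0\,,\qquad|V-Z|\le C\|\rho\|^2
\end{equation}
whenever $A$ is large, $\|v\|\le\delta$ and $\|\rho\|\le A$.

Each $p\in F$ is strictly shorter than all other points of its chain, and the symbol $L(p)=1-\lambda/|p|^2$ is negative. Let $\kappa$ be the multiplier equal to $-1/L(p)$ on the chain through $p\in F$, and to zero elsewhere. Then $1+\kappa L$ vanishes on $F$, and is bounded below by a positive constant off $F$. Since $\kappa$ commutes with $X_\theta$, we have $(\kappa L\rho,X_\theta L\rho)=0$. So neither the force nor $A$ appears in the derivative of $V_0=Z+\frac12(\kappa L\rho,\rho)$:
\[
V_0'=-\nu\bigl((1+\kappa L)\Lambda\rho,\rho\bigr)-(\kappa L\rho,B(\rho,\rho))\,.
\]
Write $\rho=w+r$ with $w=\rho_F$. Then $\kappa Lw=-w$ and $(w,B(w,w))=0$, and both $\|w\|$ and $\|\kappa L\rho\|$ are at most $C\delta$. The cubic term is therefore bounded by $C\|w\|^2\|r\|_1+C\delta\|r\|_1^2$. For small $\delta$,
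\begin{equation}\label{V0}
V_0'\le-c\|r\|_1^2+C\|w\|^4\,.
\end{equation}

To compensate for the last term we use
\[
V_1=A^{-1}\|w\|^2\,(X_\theta Lw,r)\,.
\]
The function $X_\theta Lw$ has its frequencies in $F\pm k$, which is disjoint from $F$, and $\|X_\theta Lw\|\ge c\|w\|$ by~\eqref{X}. Using $\|\rho\|^2\le\|w\|^2+A\|r\|$ in~\eqref{rho} and~\eqref{Ath}, we obtain
\[
(X_\theta Lw,r_t)\le-cA\|w\|^2+CA\|r\|^2\,,\qquad\|w_t\|+|\theta'|+|A'|/A\le C(1+A\|r\|)\,.
\]
Consequently
\[
V_1'\le-c\|w\|^4+C\|w\|^2\|r\|\bigl(\|r\|+A^{-1}\bigr)\le-\tfrac c2\|w\|^4+C(\delta^2+A^{-2})\|r\|^2\,.
\]
The constants here and in~\eqref{V0} do not depend on $\delta$. We set $V=V_0+MV_1$ and choose first $M$ large and then $\delta$ small. This gives~\eqref{t3}.

\step4
Fix $Q\le1$ so small that~\eqref{t2} implies $\|v\|\le\delta$, and let $\tau\ge3$ be a large number to be chosen. Suppose that $Z$ is unbounded. Then there are times $t_j\to\infty$ with $Z(t_j)=\max_{[0,t_j]}Z\to\infty$. Since $Z'\le C_0$, the enstrophy is large on any interval of fixed length which ends at a time when it is large. For fixed $\tau'$ we have
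\[
0\le Z(t_j)-Z(t_j-\tau')=\int_{t_j-\tau'}^{t_j}\bigl((g,\rho_F)-\nu\|\rho\|_1^2\bigr)\,dt\,.
\]
Thus the integral of $\|\rho\|_1^2$ over this interval is bounded, and Step 1 improves this to
\begin{equation}\label{t4}
\int_{t_j-\tau'}^{t_j}\bigl(\|\rho\|_1^2+|Z'|\bigr)\,dt\to0\qquad\hbox{for each fixed }\tau'\,.
\end{equation}
Let $s_j$ be the last time before $t_j$ at which
\begin{equation}\label{t5}
\int_{s_j-\tau}^{s_j}\|\rho\|_1^2\,dt=Q\qquad\hbox{or}\qquad Z(s_j)=Z(t_j)-1\,.
\end{equation}
It exists for large $j$, and $t_j-s_j\to\infty$ by~\eqref{t4}. Steps 1 and 2 apply on all subintervals of length $3$ of $[s_j-\tau,t_j]$. Hence $V$ is non-increasing on $[s_j,t_j-1]$. Choose $t_j'\in[s_j,s_j+\tau]$ with $\|\rho(t_j')\|^2\le Q/\tau$, and $t_j''\in[t_j-2,t_j-1]$ with $\|\rho(t_j'')\|\to0$. By~\eqref{t3} and~\eqref{t4},
\[
Z(t_j)=Z(t_j'')+o(1)\le Z(t_j')+CQ/\tau+o(1)\,,
\]
where $C$ does not depend on $\tau$. On the other hand, by~\eqref{t1} the force contributes only $o(1)$ to $Z$ during $[s_j-\tau,s_j+\tau]$. Since $Z(s_j-\tau)\le Z(t_j)$, either alternative in~\eqref{t5} gives
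\[
Z(t_j')\le Z(t_j)-\min(\nu Q,1)+o(1)\,.
\]
If $\tau$ is chosen so that $CQ/\tau<\min(\nu Q,1)$, these two inequalities contradict each other.
\end{proof}

\begin{remark}
For steady forces, Corollary~\ref{cor1} allows frequencies parallel to $k$. We do not know whether they can be allowed in Theorem~\ref{thm3}. They produce a shear flow which does not become small as $A\to\infty$, and Step 3 no longer applies.
\end{remark}

\section{Linear problems for a single Fourier mode}\label{linear}

It remains to prove the two propositions. The three-term recurrence along a chain which appears in the first proof goes back to Meshalkin and Sinai~\cite{MS}.

\begin{proof}[Proof of Proposition~\ref{prop1}]
By superposition and translation it is enough to consider $\phi=e^{ip\cdot x}$ with $p\notin\cP$, and $\theta=0$. Replacing $k$ by $-k$ if necessary, we may assume that $a=a_p>0$. Note that $a\ge1/(\sqrt2\lambda)$. Let $z_j=\hat\chi(p+jk)$ and $d_j=\ve|p+jk|^2/a$. By~\eqref{X},
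\begin{equation}\label{rec}
z_{j-1}-z_{j+1}+d_jz_j=\delta_{j0}/a\,.
\end{equation}
The solution with $\sum d_j|z_j|^2<\infty$ is unique by the Lax-Milgram lemma, and hence real. Multiplying by $z_j$ and summing, we get $z_0=a\sum d_jz_j^2>0$ and
\[
-z_nz_{n+1}=\sum_{j>n}d_jz_j^2\quad(n\ge0)\,,\qquad z_{n-1}z_n=\sum_{j<n}d_jz_j^2\quad(n\le0)\,.
\]
None of these sums vanishes, as otherwise~\eqref{rec} would give $z_0=0$. So $x_j=|z_j|$ is positive, with $z_j=(-1)^jx_j$ for $j\ge0$ and $z_j=x_j$ for $j\le0$. These are the signs in~\eqref{G}. Equation~\eqref{rec} becomes
\begin{equation}\label{rec2}
x_{-1}+x_1+d_0x_0=1/a\,,\qquad x_{j-1}=x_{j+1}+d_jx_j\quad(j\ge1)\,,
\end{equation}
together with the mirror image of the last relation for $j\le-1$. We treat $j\ge0$, the other half being the same.

The products $\Phi_j=x_jx_{j+1}=\sum_{i>j}d_ix_i^2$ decrease, and $x_{j-1}^2-x_{j+1}^2=d_j(\Phi_{j-1}+\Phi_j)$ for $j\ge1$. Summing with alternating signs gives
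\[
x_0^2-x_1^2=d_1\Phi_0+\sum_{j\ge1}(-1)^j(d_{j+1}-d_j)\Phi_j\,.
\]
Consecutive $d_j$ are comparable, and
\[
|d_{j+1}-d_j|\le\frac{C\sqrt{d_jd_{j+1}}}{|p+jk|}\,,\qquad\sum_{j\ge1}\sqrt{d_jd_{j+1}}\,\Phi_j\le\sum_{j\ge1}d_jx_j^2=\Phi_0\,.
\]
This justifies the summation, and shows that for every $J\ge0$
\begin{equation}\label{ratio}
\Bigl|\frac{x_0}{x_1}-\frac{x_1}{x_0}\Bigr|\le d_1+\sum_{1\le j\le J}|d_{j+1}-d_j|+C\sup_{j>J}\frac1{|p+jk|}\,.
\end{equation}
With $J=0$ we get $x_0\le C(1+d_0)x_1\le C(1+d_0)/a$. Also $x_0\le1/(ad_0)$, so $x_0\le C/a$ uniformly in $p$ and $\ve$. By~\eqref{rec2}, $x_j\le\max(x_0,x_1)$ and $\sum_{j\ge1}d_jx_j=x_0+x_1$. Thus
\[
\sup_m|\hat\chi(m)|\le C\,,\qquad\ve\sum_m|m|^2|\hat\chi(m)|\le C\,.
\]
A chain has at most $CR$ points in the ball of radius $R\ge1$. This gives $\|\chi\|_{-1}\le C$. Splitting the sums at $|m|=\ve^{-1/3}$ we also get $[\chi]\le C\ve^{-1/3}$ and $\sum|m||\hat\chi(m)|\le C\ve^{-2/3}$. All the bounds in~\eqref{chi} follow.

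Finally, fix $p$ and let first $\ve\to0$ and then $J\to\infty$ in~\eqref{ratio}. We see that $x_1/x_0\to1$, and likewise $x_{-1}/x_0\to1$. By~\eqref{rec2}, $x_j\to1/(2a)$ for every $j$, which is~\eqref{G}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop2}]
By translation we may take $\theta=0$. Only finitely many chains meet $S$, and the inequalities for different chains can be added. So we assume that $S$ lies in one chain $\Gamma=p+\ZZ k$. On functions with frequencies in $\Gamma$ the operator $X_0$ is multiplication by $2iaU$, where $a=a_p$ and $U=\sin(k\cdot x)$.

\step1
We show that {\sl if $y\in L^2$ has its frequencies in $\Gamma\cap\cR$ and $(X_0Ly)_\cR=i\sigma y$ for some real $\sigma$, then $y=0$.} This is a statement of classical type about neutral modes, compare~\cite{LX}. We prove it with the substitution used by Howard~\cite{Ho}. It is enough to show that $q=Ly$ vanishes.

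If $\sigma=0$, then $\hat q(m-k)=\hat q(m+k)$ for all $m\in\Gamma$ with at most one exception. A square-summable sequence with this property is zero.

If $\sigma\ne0$, put $w=(i\sigma)^{-1}X_0q$. Then $w_\cR=y$, so $Lw=q$, and $Uq=\mu w$ with $\mu=\sigma/(2a)\ne0$. Let $\psi=\Lambda^{-1}w\in H^2$ and $\xi=q/(\mu\lambda)\in L^2$. From $q=w-\lambda\psi$ we obtain
\[
\psi=(U-\mu)\xi\,,\qquad\Delta\psi=-\lambda U\xi=\xi\,\Delta U\,.
\]
On the open set $\{U\ne\mu\}$, which has full measure, $\xi$ is locally in $H^2$ and
\[
\dv\bigl((U-\mu)^2\nabla\xi\bigr)=0\,.
\]
Let $h$ be a cut-off function which vanishes for $|U-\mu|\le\delta$, equals one for $|U-\mu|\ge2\delta$, and satisfies $|\nabla h|\le C/\delta$. Testing with $h^2\bar\xi$ gives
\[
\int h^2(U-\mu)^2|\nabla\xi|^2\le4\int(U-\mu)^2|\nabla h|^2|\xi|^2\le C\int_{|U-\mu|\le2\delta}|\xi|^2\,.
\]
The right side tends to zero with $\delta$, so $\nabla\xi=0$ on $\{U\ne\mu\}$. But $k^\perp\cdot\nabla\xi=i(k\times p)\xi$, and hence $\xi=0$.

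\step2
Let $\Gamma_J=\cR\cap\{p+jk:|j|\le J\}$, with $J$ so large that $S\subset\Gamma_J$. On the finite-dimensional space of functions $y$ with frequencies in $\Gamma_{J+1}$ we define two linear maps and a Hermitian operator by
\[
Py=y_{\Gamma_J}\,,\qquad My=(X_0Ly)_{\Gamma_J}\,,\qquad(Qy,y)=\eta\|y\|^2-\|y_S\|^2\,.
\]
Call $y$ {\it neutral} if $Py=0$, or if $My=i\sigma Py$ for some real $\sigma$. We claim that for large $J$ we have $(Qy,y)>0$ for all neutral $y\ne0$. This is clear if $Py=0$. If the claim failed, then for arbitrarily large $J$ we would have $y_J$ with $My_J=i\sigma_JPy_J$, $\|(y_J)_S\|=1$ and $\|y_J\|^2\le1/\eta$. The numbers $\sigma_J$ are bounded because $X_0L$ is bounded on the chain. A weak limit of the $y_J$ would then contradict Step 1.

\step3
Fix such a $J$. We show that $Q+M^*HP+P^*HM$ is positive definite for some Hermitian $H$ acting on the modes in $\Gamma_J$. This is the Kalman-Yakubovich-Popov lemma, and we reproduce Rantzer's argument~\cite{Ra}.

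Otherwise the affine space of these operators can be separated from the open cone of positive definite ones. This gives a non-zero Hermitian $R\ge0$ with
\[
\tr(QR)\le0\,,\qquad PRM^*+MRP^*=0\,.
\]
The last identity says that $(M+P)R(M+P)^*=(M-P)R(M-P)^*$. Hence $(M+P)R^{1/2}=(M-P)R^{1/2}O$ for a unitary operator $O$. Let $\zeta_i$ be an orthonormal basis of eigenvectors of $O$, with eigenvalues $\alpha_i$, and let $y_i=R^{1/2}\zeta_i$. Then $(\alpha_i+1)Py_i=(\alpha_i-1)My_i$. As $|\alpha_i|=1$, each $y_i$ is neutral. Not all of them vanish, so $\tr(QR)=\sum(Qy_i,y_i)>0$, a contradiction.

Now let $\phi\in L^2$ and $y=\phi_{\Gamma_{J+1}}$. Since $L$ vanishes on $\cC$ and $X_0$ couples only neighboring points of a chain, $(X_0L\phi)_{\Gamma_J}=My$. Therefore
\[
\|\phi_S\|^2\le\eta\|y\|^2+2\re\,(HPy,My)\le\eta\|\phi_{\Gamma\cap\cR}\|^2+2\re\,(H\phi,X_0L\phi)\,,
\]
and~\eqref{H} follows.
\end{proof}

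\end{document}
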